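# A global scalar recurrence for gap probabilities on quadratic lattices, iterated Christoffel transformations, and the Painlevé II limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a scalar recurrence, with explicit initial data, for the distribution of the largest particle in a semiclassical orthogonal polynomial ensemble on a quadratic or $q$-quadratic lattice. The Pearson data have arbitrary degree. No genericity is assumed, and no denominator vanishes for a positive weight. Christoffel transformations act on the recurrence by explicit formulas, which are also nonsingular and can be iterated. For the weights $x^{2d}\binom{2N}{N+x}$ we prove that the gap probability converges to the Tracy–Widom distribution together with all its finite differences. We also find the Painlevé II asymptotics of the recurrence coefficient and of the Christoffel normalization factors.

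## 1. Known results and what is new

Borodin and Boyarchenko [BB] obtained matrix recurrences for largest-particle distributions on linear and $q$-linear lattices; see also [AB, K]. On the $q$-quadratic lattice, Dzhamay and Knizel [DK] treated the $q$-Racah weight.

Selemenchuk [S] studied ensembles on the nodes $x^2$ with an even weight $w$, and the transformation $w\mapsto x^2w$. His main theorem [S, Theorem 5.2] expresses the transformed recurrence in spectral coordinates. It assumes that:

- the Pearson ratio has degree 1 or 2;
- the singular points are distinct and, in degree 2, the data at infinity are nonresonant;
- both connections lie in certain charts, which need not contain every positive weight.

For arbitrary degree, [S, Proposition 5.1] gives a formula in the entries of a $2\times2$ connection matrix and their derivatives, but no coordinates. The conclusion of [S] names two further problems: iterated transformations, and asymptotic control of the recurrence solutions and their normalization factors.

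On the asymptotic side, Nazarov, Nikitin and Selemenchuk [NNS] proved Airy limits for the correlation kernels of Christoffel-transformed Krawtchouk and Hahn ensembles, for a fixed number of steps. Kernel convergence does not by itself control the second differences that occur in the recurrence.

We prove three theorems.

1. **Theorem 1** gives a scalar recurrence and a one-term formula for the recurrence coefficient. It holds in every degree, on both lattices, for every positive weight and at every cutoff.
2. **Theorem 2** gives the Christoffel map in these variables, with none of the three restrictions above. It can be iterated. It also gives the first ratio of the normalization factor, and not only the second.
3. **Theorem 3** gives the asymptotic control asked for in [S], for the motivating symplectic ensemble at its soft edge. Part (a) allows $o(N^{1/3})$ Christoffel steps.

We treat the orbits that come from positive weights. We make no claim about the other points of the moduli spaces in [S].

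The use of Casorati determinants goes back to the Laguerre and Padé methods [M, Y]. Discrete Garnier systems of arbitrary rank appear in [OR, Y]. The new ingredient here is the basis formed by the Gauss–Radau polynomials of two consecutive cutoffs, which positivity keeps nondegenerate. Section 5 uses the spectral-projection idea of [BO], supplemented by regularity estimates.

## 2. Results

### Setting

Let $y(x)=x^2$ and $\mathcal R=\mathbb R[t]$, or let $y(x)=\cosh\hbar x$ and $\mathcal R=\mathbb R[e^{\pm\hbar t}]$ with $\hbar>0$. In the second case poles are counted modulo $2\pi i/\hbar$. Write
$$y_x=y(x),\qquad y_\pm=y(t\pm\tfrac12),\qquad t_x=x+\tfrac12,\qquad f^*(t)=f(-t).$$

Fix $k\ge2$. Let $\mathfrak X=\{x_0,x_0+1,\dots\}$, with $x_0\ge0$, be finite or infinite, with at least $k+2$ nodes. Let $m(x)>0$ be masses, and put $\rho(x)=m(x)/y'(x)$ for $x>0$. A *Pearson function* for $m$ is an element $\phi\in\mathcal R$ with the following properties.

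- **(P1)** $\phi(t_x)\rho(x)=\phi(-t_x)\rho(x+1)\ne0$ whenever $x,x+1\in\mathfrak X$ and $x>0$.
- **(P2)** If $x_0>0$, then $\phi(\frac12-x_0)=0$. If $x_0=0$, then $\phi(\frac12)=0$ and $2m(0)\phi'(\frac12)/y''(0)=\phi(-\frac12)\rho(1)$.

Condition (P2) can always be arranged by multiplying $\phi$ by $(y(t)-y(x_0-\frac12))^2$. Put $\Phi=\phi\phi^*$.

For $s\ge s_0:=x_0+k-1$ define
$$\tau_s=\det\Big(\sum_{x\le s}m(x)y_x^{i+j}\Big)_{0\le i,j<k}.$$
If the untruncated determinant $\tau_\infty$ is finite, then $\mathsf E_s=\tau_s/\tau_\infty$ is the probability that all $k$ particles lie at nodes $\le s$. Put $s_1=s_0+1$. Call $s$ *interior* if $s\ge s_1$ and $s+1\in\mathfrak X$. For such $s$ the recurrence coefficient is
$$Q_s=\frac{\tau_{s+1}\tau_{s-1}}{\tau_s^2}.$$

**Even weights.** In the setting of [S], $y=x^2$, $m(0)=w(0)$ and $m(x)=2w(x)$ for $x\geq1$. The ratio $w(x+1)/w(x)=\varrho(x)$ is rational, with $\varrho(z)\varrho(-z-1)=1$.

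Write $\varrho(t-\frac12)=\chi/\chi^*$, where the polynomials $\chi,\chi^*$ have no common zero except possibly $0$. Direct substitution shows that Pearson functions for $w$, and for $x^{2d}w$ with $d\ge1$ and $x_0=1$, are
$$\phi=t(t-\tfrac12)\chi,\qquad \phi_d=t(t+\tfrac12)^{2d-1}\chi.\tag{1}$$
Thus $\phi_d\phi_d^*=(t^2-\frac14)^{2d-2}\Phi$.

### The recurrence

Put
$$\Pi(y)=\prod_{x\le s_0}(y-y_x),\qquad T(y)=\sum_{x\le s_0}\frac1{m(x)\Pi'(y_x)^2(y-y_x)},$$
$$R(y)=\frac{T(y_{s_1})-T(y)}{m(s_1)^{-1}\Pi(y_{s_1})^{-2}-T'(y_{s_1})}.$$
The last denominator is positive. The initial data are
$$\alpha_{s_0}=\phi\,\frac{\Pi(y_+)}{\Pi(y_-)},\qquad F_{s_1}=\alpha_{s_0}R(y_+)-\alpha_{s_0}^*R(y_-).\tag{2}$$

For interior $s$, pass from $(\alpha_{s-1},F_s)$ to $(\alpha_s,F_{s+1})$ by
$$\alpha_s=\alpha_{s-1}^*+\Big(c_s+\frac1{y_--y_s}\Big)F_s,\qquad c_s=\frac{\alpha_{s-1}(t_s)}{F_s(t_s)}-\frac1{y_{s+1}-y_s},\tag{3}$$
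$$\Lambda_sF_sF_{s+1}=\Phi-\alpha_s\alpha_s^*,\qquad \frac{F_{s+1}(t_s)}{y'(s+1)}=\frac{F_s(t_s)}{y'(s)}.\tag{4}$$
The second equation in (4) fixes the constant $\Lambda_s$.

**Theorem 1.** *Let $m$ be any positive weight with a Pearson function. The following hold at every interior $s$.*

*(a) The step (3)–(4) is well defined: $F_s(t_s)\ne0$ and $\Lambda_s>0$. The functions $F_s,F_{s+1}$ are odd elements of $\mathcal R$. The function $\alpha_s$ vanishes at $-t_s$, and its only pole is a simple pole at $t_s$.*

*(b) Both $F_s$ and $\alpha_s$ are $O(|\phi|+|\phi^*|)$ as $t\to\pm\infty$. Hence their degrees are bounded independently of $k$ and $s$.*

*(c) One has*
$$Q_s=1-\frac{(\alpha_s\alpha_s^*)(t_s)}{\Phi(t_s)}.\tag{5}$$
*The starting values are $\tau_{s_0}=\prod_{x\le s_0}m(x)|\Pi'(y_x)|$ and $\tau_{s_1}/\tau_{s_0}=1-m(s_1)\Pi(y_{s_1})^2T'(y_{s_1})$.*

On the quadratic lattice, $\alpha_s=\frac{t+t_s}{t-t_s}G_s$ for a polynomial $G_s$ with $\deg G_s\le\deg\phi$. Formula (5) then reads
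$$1-Q_s=\frac{G_s(t_s)G_s(-t_s)}{\phi(t_s)\phi(-t_s)}.$$
At the zeros of $F_s$, equations (3)–(4) give $\alpha_s\alpha_{s-1}=\Phi$. This is the factorized shape familiar from [Y].

Equations (3)–(5) involve the weight only through $\Phi$. By (1), **the weights $w$ and $x^2w$ obey the same recurrence**, with different initial data. For $x^{2d}w$ one only multiplies $\Phi$ by $(t^2-\frac14)^{2d-2}$.

### Christoffel transformations

Let $\zeta\le y_{x_0}$ and $\widehat m(x)=(y_x-\zeta)m(x)$, deleting the node $x_0$ if $\zeta=y_{x_0}$. Then $\widehat\phi=(y_+-\zeta)\phi$ satisfies (P1)–(P2) for $\widehat m$, so the construction can be repeated. The *normalization factor* is $\varepsilon_s=\widehat\tau_s/\tau_s$. For $\zeta=0$ it equals $(-1)^k\varepsilon_H(s)$ in the notation of [S].

For interior $s>s_1$ define
$$X_s=c_s+\frac1{\zeta-y_s}-\frac{\Lambda_{s-1}}{X_{s-1}},\qquad Y_s=c_s-\frac{\Lambda_{s-1}}{Y_{s-1}}.\tag{6}$$
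The initial values are $X_{s_1}=c_{s_1}+(\zeta-y_{s_1})^{-1}-1/R(\zeta)$ and $Y_{s_1}=c_{s_1}$, where $1/R(y_{x_0})=0$. Put
$$\mathbf B_s=\begin{pmatrix}F_s&\alpha_s\\-\alpha_s^*&\Lambda_sF_{s+1}\end{pmatrix},\qquad
L_s(y)=I+\frac1{Y_s-X_s}\binom{-Y_s}{1}\Big(\frac{y-y_s}{\zeta-y_s},\ X_s\frac{y-y_{s+1}}{\zeta-y_{s+1}}\Big).$$

**Theorem 2.** *The following hold at every interior $s$.*

*(a) One has $0<X_s<Y_s$ and*
$$\frac{\varepsilon_{s-1}}{\varepsilon_s}=1-\frac1{(y_s-\zeta)(Y_s-X_s)}.\tag{7}$$

*(b) One has $\det L_s=\delta_s(y-\zeta)$ with a constant $\delta_s>0$. Put $M=L_s(y_+)^{\top}\mathbf B_sL_s(y_-)$. Then $M_{22}(t_s)\neq0$ and*
$$\widehat\alpha_s=\frac{M_{12}}{\delta_s},\qquad \widehat F_{s+1}=y'(s+1)\big(\operatorname{Res}_{t_s}\widehat\alpha_s\big)\frac{M_{22}}{M_{22}(t_s)}.\tag{8}$$

*(c) Take an even weight, $\phi$ as in (1), and $\zeta=0$. Then $(-X_s,1)^\top$ spans $\ker\mathbf B_s(\frac12)$. Define $g$ by $\deg\phi\in\{2g+1,2g+2\}$, and put $\Gamma=[t^{2g+1}]\phi+2k[t^{2g+2}]\phi$. If $\Gamma\ne0$, then $[t^{2g+1}]F_s\ne0$ and*
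$$Y_s=\frac{\Gamma+[t^{2g+1}]\alpha_s}{[t^{2g+1}]F_s}.$$

Brackets denote Laurent coefficients at infinity. In case (c), formula (8) is a rational function of the state $(\alpha_s,F_{s+1})$ alone. It carries the orbit of $w$ to that of $x^2w$, and (5) then gives the transformed recurrence coefficient. The equality $\Gamma=0$ occurs for at most one $k$, and (6)–(8) remain valid in that case.

**Example.** Take $w\equiv1$, $k=2$ and $\phi=t(t-\frac12)$. Then $F_2=24t$, $c_2=\frac3{10}$ and $G_2=t(t-\frac{13}{10})$. Formulas (5) and (7) give $Q_2=\frac6{25}$ and $\varepsilon_2/\varepsilon_3=\frac15$. This agrees with $(\tau_1,\tau_2,\tau_3)=(2,70,588)$ and $(\widehat\tau_2,\widehat\tau_3)=(144,6048)$.

### The scaling limit

Let $w(x)=\binom{2N}{N+x}$ and $y=x^2$. Let $\mathsf E^{k,d}_s$ be the gap probability for $k$ particles with weight $x^{2d}w$. Let $N\to\infty$ with $k/N\to\kappa\in(0,\frac12)$, and put
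$$A=N-2k,\qquad x_*=\sqrt{N^2-A^2},\qquad \ell=\Big(\frac{A^2}{2x_*}\Big)^{1/3},$$
$$\xi_x=\frac{x-x_*}{\ell},\qquad Df(x)=\ell\,\big(f(x+1)-f(x)\big).$$

Let $F_{\rm TW}(\xi)$ be the Fredholm determinant of the Airy kernel on $(\xi,\infty)$. By [TW], $(\log F_{\rm TW})'(\xi)=\int_\xi^\infty q^2$. Here $q$ is the solution of $q''=\xi q+2q^3$ with $q\sim\operatorname{Ai}$ at $+\infty$.

**Theorem 3.** *Let $s=s_N$ be integers with $\xi_s\to\xi\in\mathbb R$.*

*(a) If $d=o(N^{1/3})$, then $D^j\mathsf E^{k,d}_s\to F_{\rm TW}^{(j)}(\xi)$ for every $j\ge0$. For the weight $x^{2d}w$,*
$$\ell^2(1-Q_s)\to q(\xi)^2,\qquad \frac{\ell}{2x_*\sqrt{\Lambda_s}}\to\int_\xi^\infty q^2.$$

*(b) For fixed $d$, the normalization factor of the step $x^{2d}w\mapsto x^{2d+2}w$ satisfies*
$$\ell^2\Big(1-\frac{\varepsilon_{s-1}}{\varepsilon_s}\Big)\to\frac{1-2\kappa}{2\sqrt{\kappa(1-\kappa)}}\;q(\xi)^2.$$

For $d=1$, the largest particle is $\lambda_1+k$, where $\lambda$ is the random diagram of skew $(\mathrm{Sp}_{2k},\mathrm{Sp}_{2(N-k)})$ Howe duality [NNS, §2]. The case $j=1$ is therefore the local limit theorem
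$$\ell\,\mathbb P(\lambda_1=s-k)\to F_{\rm TW}'(\xi).$$

## 3. Proof of Theorem 1

We construct $\alpha_s$ and $F_s$ from orthogonal polynomials, and check (2)–(5) and the nonvanishing claims. Since (2)–(4) then determine them uniquely, this proves the theorem.

### 3.1 The Gauss–Radau basis

For the measure $\sum_{x\le s}m(x)\delta_{y_x}$, let $P_n=P_n^s$ be the monic orthogonal polynomials and $h_n$ their squared norms. Let $K_s$ be the reproducing kernel of the polynomials of degree $<k$. We have $P_k^{s_0}=\Pi$. If $n$ is less than the number of nodes, the zeros of $P_n^s$ lie in $(y_{x_0},y_s)$.

Put $\eta_s=\tau_{s-1}/\tau_s$, with $\eta_{s_0}=0$, and $n_s=-\eta_s/m(s)$. Adding a node changes the moment matrix by rank one. Therefore
$$\eta_s=1-m(s)K_s(y_s,y_s),\qquad K_{s+1}(y,y_{s+1})=\eta_{s+1}K_s(y,y_{s+1}).\tag{9}$$

Let $C_su(y)=\sum_{x\le s}m(x)u(y_x)/(y-y_x)$. Let $\mathcal V_s$ be the space of pairs $\mathbf a=(u,r)$ with $r=C_su$, where $\deg u\le k$ and $u$ is orthogonal to all polynomials of degree $\le k-2$. It is two-dimensional, with basis given by $u=P_k$ and $u=P_{k-1}$.

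For such a pair $r=O(y^{-k})$. Put $u^\infty=[y^k]u$ and $r^\infty=[y^{-k}]r$. On $\mathcal V_s$ the determinant $W(\mathbf a,\tilde{\mathbf a})=u\tilde r-r\tilde u$ has no poles. It therefore equals the constant $u^\infty\tilde r^\infty-r^\infty\tilde u^\infty$.

Define $\mathbf a_s=(u_s,r_s)\in\mathcal V_s$ by
$$u_s(y)=(y-y_s)K_s(y,y_s)=\frac{P_k(y)P_{k-1}(y_s)-P_k(y_s)P_{k-1}(y)}{h_{k-1}}.\tag{10}$$
Since $u_{s+1}(y_{s+1})=0$, we also have $\mathbf a_{s+1}\in\mathcal V_s$. The vectors $\mathbf a_s$ and $\mathbf a_{s+1}$ span the lines in $\mathcal V_s$ defined by $u(y_s)=0$ and $u(y_{s+1})=0$.

The location of the zeros gives the key inequality
$$\omega_s:=u_s(y_{s+1})=(y_{s+1}-y_s)\sum_{n<k}\frac{P_n(y_s)P_n(y_{s+1})}{h_n}>0.$$
By the reproducing property and (9),
$$r_s(y_s)=-\sum_{x<s}m(x)K_s(y_x,y_s)=-\eta_s.$$
Evaluating $W_s:=W(\mathbf a_s,\mathbf a_{s+1})$ at $y_{s+1}$ and using (9) again gives
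$$W_s=-\eta_{s+1}\omega_s=u_{s+1}(y_s)<0.\tag{11}$$
So $\mathbf a_s,\mathbf a_{s+1}$ is always a basis of $\mathcal V_s$.

Let $s$ be interior. The vector $\mathbf a_{s+1}/W_s+\mathbf a_{s-1}/W_{s-1}$ has zero determinant with $\mathbf a_s$. Hence it equals $\mathbf a_s$ times the rational function $W(\mathbf a_{s-1},\mathbf a_{s+1})/(W_{s-1}W_s)$.

This function is bounded at infinity. Since $r_{s+1}=C_{s-1}u_{s+1}+m(s)W_s/(y-y_s)$, its only pole is a simple pole at $y_s$. The residue there is $m(s)\omega_{s-1}/W_{s-1}=1/n_s$. Thus, for some constant $c_s$,
$$\mathbf b_s+\frac{n_s}{W_{s-1}}\mathbf a_{s-1}=\Big(c_s+\frac1{y-y_s}\Big)\mathbf a_s,\qquad \mathbf b_s:=\frac{n_s}{W_s}\mathbf a_{s+1}.\tag{12}$$

### 3.2 The Pearson form

For pairs of rational functions put
$$B(\mathbf a,\tilde{\mathbf a})=\phi\,u(y_+)\tilde r(y_-)-\phi^*\,r(y_+)\tilde u(y_-).$$
Then $B(\mathbf a,\tilde{\mathbf a})^*=-B(\tilde{\mathbf a},\mathbf a)$.

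**Lemma 4.** *For $\mathbf a,\tilde{\mathbf a}\in\mathcal V_s$, the function $B(\mathbf a,\tilde{\mathbf a})$ has at most simple poles at $\pm t_s$ and no other poles. Its residue at $t_s$ is $\phi(t_s)\rho(s)u(y_{s+1})\tilde u(y_s)$.*

*Proof.* Let $S=C_s1$. Since $r-Su$ and $\tilde r-S\tilde u$ are polynomials,
$$B(\mathbf a,\tilde{\mathbf a})\equiv u(y_+)\tilde u(y_-)\big[\phi S(y_-)-\phi^*S(y_+)\big]\pmod{\mathcal R}.$$
The bracket is odd. A node $x>0$ contributes to it a simple pole at $t_x$ with residue $\phi(t_x)\rho(x)$. It also contributes a simple pole at $t_{x-1}$ with residue $-\phi(-t_{x-1})\rho(x)$, and the mirror images of these two poles. By (P1), the contributions of neighbouring nodes cancel.

If $x_0>0$, the contribution at $t_{x_0-1}$ vanishes by (P2). If $x_0=0$, the node $0$ contributes a simple pole at $\frac12$ with residue $2m(0)\phi'(\frac12)/y''(0)$, and its mirror image. By (P2) these cancel against the node $1$. Only the poles at $\pm t_s$ remain. ∎

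Define
$$F_s=\frac{B(\mathbf a_s,\mathbf a_s)}{n_s}\quad(s>s_0),\qquad \alpha_s=\frac{B(\mathbf a_s,\mathbf a_{s+1})}{W_s}\quad(s\ge s_0).$$
Part (b) follows because $u(y_\pm)\tilde r(y_\mp)$ is bounded as $t\to\pm\infty$.

The function $F_s$ is odd. It has no poles, by Lemma 4 and $u_s(y_s)=0$. By (11), $\alpha_s$ has residue
$$\sigma_s=\phi(t_s)\rho(s)\omega_s\ne0$$
at $t_s$. Both terms of $B(\mathbf a_{s+1},\mathbf a_s)$ vanish at $t_s$, so $\alpha_s(-t_s)=0$.

Next we claim that
$$\begin{aligned}F_s(t_s)&=\phi(t_s)m(s)\omega_s=y'(s)\sigma_s,\\ F_{s+1}(t_s)&=\phi(-t_s)m(s+1)\omega_s=y'(s+1)\sigma_s.\end{aligned}\tag{13}$$
The first line follows from $u_s(y_s)=0$ and $r_s(y_s)=-\eta_s$.

For the second line, as $t\to t_s$, equations (9) and (11) give
$$u_{s+1}(y_+)\sim\frac{(1-\eta_{s+1})(t-t_s)}{\rho(s+1)},\qquad r_{s+1}(y_-)\sim\frac{\rho(s)W_s}{t-t_s}.$$
By (P1), the two terms of $B(\mathbf a_{s+1},\mathbf a_{s+1})$ tend to $\phi(-t_s)(1-\eta_{s+1})W_s$ and $\phi(-t_s)\eta_{s+1}W_s$. Dividing their sum by $n_{s+1}$ proves (13).

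Applying $B(\mathbf a_s,\cdot)/n_s$ to (12) gives the first equation in (3). Evaluating that equation at $-t_s$ gives the formula for $c_s$.

The matrix of $B/n_s$ in the basis $\mathbf a_s,\mathbf b_s$ is $\mathbf B_s$, with
$$\Lambda_s=\frac{n_sn_{s+1}}{W_s^2}=\frac{Q_s}{m(s)m(s+1)\omega_s^2}>0.\tag{14}$$
If $V(y)$ has columns $\mathbf a_s,\mathbf b_s$, then $\det V=n_s$ and
$$n_s\mathbf B_s=V(y_+)^\top\begin{pmatrix}0&\phi\\-\phi^*&0\end{pmatrix}V(y_-).$$
Hence $\det\mathbf B_s=\Phi$. Together with (13), this is (4). By (13) and (14), $\Lambda_sF_s(t_s)F_{s+1}(t_s)=Q_s\Phi(t_s)$. This proves (5).

### 3.3 Initial data

The polynomial $u_{s_0}$ is a nonzero multiple of $\Pi$, so $r_{s_0}=0$ and $W_{s_0}=u_{s_0}r_{s_1}$. This gives the formula for $\alpha_{s_0}$. It also gives $r_{s_1}=-\eta_{s_1}\Pi(y_{s_1})/\Pi$.

Lagrange interpolation yields
$$(y-z)K_{s_0}(y,z)=\Pi(y)\Pi(z)\big(T(z)-T(y)\big).$$
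By (9) we obtain the stated value of $1/\eta_{s_1}$, and
$$u_{s_1}=\eta_{s_1}\Pi(y_{s_1})\,\Pi\cdot\big(T(y_{s_1})-T\big).$$
Therefore $u_{s_1}r_{s_1}/n_{s_1}=R$, which gives the formula for $F_{s_1}$. The value of $\tau_{s_0}$ is the Vandermonde formula. ∎

## 4. Proof of Theorem 2

**(a)** Let $s>s_0$. By (10), $u_s(\zeta)$ and $P_k(\zeta)$ both have sign $(-1)^k$. Also
$$u_s^\infty=P_{k-1}(y_s)/h_{k-1},\qquad r_s^\infty=-P_k(y_s)<0.$$
For interior $s$, the numbers
$$X_s=\frac{n_su_{s+1}(\zeta)}{W_su_s(\zeta)},\qquad Y_s=\frac{n_sr^\infty_{s+1}}{W_sr_s^\infty}$$
are therefore positive. They satisfy (6), by (12) and (14). The initial values follow from (12), from $r_{s_0}=0$, and from $n_{s_1}u_{s_0}/(W_{s_0}u_{s_1})=1/R$.

The vector $\mathbf b_s-Y_s\mathbf a_s$ has $r^\infty=0$, so it is a multiple of $\mathbf p=(P_k,C_sP_k)$. Taking the determinant with $\mathbf a_s$ shows that the multiple is $n_s/P_k(y_s)$. Evaluating first components at $\zeta$ gives
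$$X_s-Y_s=\frac{n_sP_k(\zeta)}{P_k(y_s)u_s(\zeta)}<0.\tag{15}$$

Heine's formula says that $\varepsilon_s=(-1)^kP_k^s(\zeta)$. Moreover,
$$P_k^{s-1}=P_k^s-P^s_k(y_s)K_s(\cdot,y_s)/n_s.$$
Indeed, by (9) the right side is monic and orthogonal to lower degrees at cutoff $s-1$. Put
$$\beta_s=m(s)P_k(y_s)P_{k-1}(y_s)/h_{k-1}>0.$$
For every node $s>s_0$ we obtain
$$1-\frac{\varepsilon_{s-1}}{\varepsilon_s}=\frac{P_k(y_s)u_s(\zeta)}{n_s(\zeta-y_s)P_k(\zeta)}
=\frac{\beta_s}{\eta_s(y_s-\zeta)}\Big(1-\frac{P_k(y_s)P_{k-1}(\zeta)}{P_{k-1}(y_s)P_k(\zeta)}\Big)>0.\tag{16}$$
With (15), this proves (7).

**(b)** Direct computation gives $\det L_s=\delta_s(y-\zeta)$, where
$$\delta_s=\frac1{Y_s-X_s}\Big(\frac{Y_s}{y_s-\zeta}-\frac{X_s}{y_{s+1}-\zeta}\Big)>0.$$

The columns of $(\mathbf a_s,\mathbf b_s)L_s(y)$ are $\mathbf a_s$ plus a multiple of $(y-y_s)\mathbf p$, and $\mathbf b_s$ plus a multiple of $(y-y_{s+1})\mathbf p$. Since $P_k$ is orthogonal to constants, $C_s((y-c)P_k)=(y-c)C_sP_k$.

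Each column therefore has the form $(U,C_sU)$, where $\deg U\le k+1$ and $U$ is orthogonal to degrees $\le k-2$. The definition of $X_s$ gives $U(\zeta)=0$.

It follows that the two pairs $(U/(y-\zeta),C_sU)$ lie in $\widehat{\mathcal V}_s$. Their first components vanish at $y_s$ and $y_{s+1}$ respectively, and their determinant is $n_s\delta_s\neq0$. So they are nonzero multiples of $\widehat{\mathbf a}_s$ and $\widehat{\mathbf a}_{s+1}$.

Since $\widehat\phi=(y_+-\zeta)\phi$, the matrix of $\widehat B$ on these pairs is $n_sM$. Thus $\widehat\alpha_s=M_{12}/\delta_s$, and $M_{22}$ is a nonzero multiple of $\widehat F_{s+1}$. Equation (13) for $\widehat m$ fixes the multiple and shows that $M_{22}(t_s)\ne0$.

**(c)** Let $\tilde{\mathbf a}=\mathbf b_s-X_s\mathbf a_s$. Then $\tilde u(0)=0$, so $\tilde r$ is regular at $0$. Let $\mathbf a\in\mathcal V_s$ and $t\to\frac12$. The first term of $B(\mathbf a,\tilde{\mathbf a})$ tends to zero because $\phi(\frac12)=0$. The second does too, because $\tilde u(y_-)$ has a double zero while $r(y_+)$ has at most a simple pole.

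So $(-X_s,1)^\top\in\ker\mathbf B_s(\frac12)$. The kernel is a line because $\det\mathbf B_s=\Phi$ has a simple zero at $\frac12$.

At infinity, $u(y_\pm)\tilde r(y_\mp)=u^\infty\tilde r^\infty(1\pm2k/t)+O(t^{-2})$. Hence, on $\mathcal V_s$,
$$[t^{2g+1}]B(\mathbf a,\tilde{\mathbf a})=\Gamma\,(u^\infty\tilde r^\infty+r^\infty\tilde u^\infty).$$
Using $W(\mathbf a_s,\mathbf b_s)=n_s$ and $u_s^\infty r_s^\infty/n_s=\beta_s/\eta_s$, we find
$$[t^{2g+1}]F_s=2\Gamma\beta_s/\eta_s,\qquad \Gamma+[t^{2g+1}]\alpha_s=2\Gamma Y_s\beta_s/\eta_s.\tag{17}$$
This proves (c). ∎

## 5. Proof of Theorem 3

A *window* is a set $\{x:|\xi_x|\le L\}$ with $L$ fixed. Call a family of functions of $x$, with values in normed spaces, *tame* if each $D^jf$ is bounded on each window, uniformly for large $N$. Products of tame families are tame, by the discrete Leibniz rule. If a tame scalar family converges pointwise, then all its differences converge locally uniformly to the derivatives of the limit, by Arzelà–Ascoli.

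Let $J$ be the symmetric tridiagonal matrix on $\{-N,\dots,N\}$ with zero diagonal and entries
$$J_x=J(x,x+1)=\sqrt{(N-x)(N+x+1)}.$$
We have
$$J(\sqrt wf)(x)=\sqrt{w(x)}\,\big[(N-x)f(x+1)+(N+x)f(x-1)\big].$$
So $\sqrt w$ times the Krawtchouk polynomial of degree $n$ is an eigenvector with eigenvalue $2(N-n)$. Put $\theta=\ell^2/A\asymp N^{-1/3}$ and $H=\theta(2A-J)$. The eigenvalues of $H$ are $2\theta(n-2k)$.

We allow any particle number $k'=k+o(N^{1/3})$, keeping the scaling defined by $k$. Let $\Omega$ be the orthogonal projection onto
$$\sqrt w\,\operatorname{span}\{x^d,x^{d+2},\dots,x^{d+2k'-2}\}.$$
For large $N$ its range lies in that of the spectral projection $\Omega_1=1_{H\le1}$. For $x\ge1$ put
$$e_x=\frac{\mathbf 1_x+(-1)^d\mathbf 1_{-x}}{\sqrt2},\qquad \Psi(x)=\sqrt\ell\,\Omega e_x,\qquad \Theta_s=\frac1\ell\sum_{x>s}\Psi(x)\Psi(x)^\top.$$

On the range of $\Omega$, the operator $I-\Theta_s$ represents the scalar product truncated at $s$. Hence, for the masses $m$ of $x^{2d}w$,
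$$\begin{gathered}\mathsf E_s^{k',d}=\det(I-\Theta_s),\\ \ell\sqrt{m(x)m(x')}\,K_s(y_x,y_{x'})=\big\langle\Psi(x),(I-\Theta_s)^{-1}\Psi(x')\big\rangle.\end{gathered}\tag{18}$$

### Step 1. A heat kernel bound

Identify $\mathbf 1_x$ with $\sqrt{w(x)}\,z_1^{N+x}z_2^{N-x}$. Then $J=z_1\partial_2+z_2\partial_1$, so $e^{\theta J}$ is a linear substitution. Its diagonal entries are
$$e^{\theta J}(x,x)=\sum_j\binom{N+x}j\binom{N-x}j\cosh^{2N-2j}\theta\,\sinh^{2j}\theta.$$
Put $\nu=\sqrt{(N-x_*)/(N+x_*)}$. The sum equals
$$(\cosh\theta+\nu\sinh\theta)^{N+x}(\cosh\theta+\nu^{-1}\sinh\theta)^{N-x}\;\mathbb P(Z=Z').$$
Here $Z,Z'$ are independent binomial variables with $N+x$ and $N-x$ trials, and with odds $\nu\tanh\theta$ and $\nu^{-1}\tanh\theta$. For $x\ge0$ we have $\operatorname{Var}Z\asymp N\theta\asymp\ell^2$. Hence
$$\mathbb P(Z=Z')\le\max_j\mathbb P(Z=j)=O(1/\ell).$$

The logarithm of the prefactor is affine in $x$. We use
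$$\log(\cosh\theta+\nu\sinh\theta)=\nu\theta+\tfrac12(1-\nu^2)\theta^2+O(\theta^3).$$
At $x=x_*$ the terms in $\theta^2$ cancel, and the logarithm equals $2A\theta+O(1)$. Its slope is $-(2x_*\theta/A)(1+O(\theta))=-(1+o(1))/\ell$. Thus
$$\ell\,e^{-H}(x,x)\le Ce^{-\lambda_N\xi_x}\qquad(0\le x\le N),\qquad \lambda_N\to1.$$

Put $\Psi_j(x)=\sqrt\ell\,H^j\Omega_1e_x$. Since $E^{2j}1_{E\le1}\le C_je^{-E}$ for real $E$, we obtain
$$\|\Psi_j(x)\|^2\le C_j'\,e^{-\lambda_N\xi_x}.\tag{19}$$
The same bound holds for $\Psi=\Omega\Psi_0$.

### Step 2. The family $\Psi$ is tame

Put $p(x)=J_x/A$ and $V(x)=\ell^2(2-p(x)-p(x-1))$. The tridiagonal form of $H$ gives, on windows,
$$\Psi_{j+1}(x)=V(x)\Psi_j(x)-D(pD\Psi_j)(x-1).\tag{20}$$
As analytic functions of $\xi=\xi_x$, we have $p=1-\xi/(2\ell^2)+O(1/N)$ and $V\to\xi$, locally uniformly in $\mathbb C$. By Cauchy's estimates, $p$, $1/p$ and $V$ are tame.

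By (19) and (20), $D(pD\Psi_j)$ is bounded on windows. So $pD\Psi_j$ has bounded oscillation there. Its sum over a window with weights $1/(\ell p)$ telescopes to a difference of two values of $\Psi_j$. The total weight is of order one, so $pD\Psi_j$ is bounded.

Applying $D$ repeatedly to (20) now bounds all differences of all $\Psi_j$, by induction on the order. In particular $\Psi=\Omega\Psi_0$ is tame.

### Step 3. Convergence of $\mathsf E_s$

First let $d\in\{0,1\}$. On the functions of parity $(-1)^d$, the operator $\Omega$ is a spectral projection $1_{H\le\epsilon_N}$ with $\epsilon_N\to0$.

Embed this space isometrically in $L^2(\mathbb R)$ by $e_x\mapsto\sqrt\ell\,1_{[\xi_x,\xi_{x+1})}$, with $e_0=\mathbf 1_0$ in the even case. Extend $H$ by the identity on the orthogonal complement. For $f\in C_c^\infty$, apply the difference expression in (20) to the cell averages of $f$. Taylor's formula gives $Hf\to-f''+\xi f$ in $L^2$.

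The Airy operator $-\partial^2+\xi$ is essentially self-adjoint on $C_c^\infty$ and has no eigenvalues. Its spectral projection onto $(-\infty,0]$ has the Airy kernel. Convergence on a core implies strong resolvent convergence [RS, Theorem VIII.25(a)], and hence weak convergence of spectral measures. So $\Omega$ converges weakly to the Airy projection.

The kernel of $\Omega$ is the step function with values $\langle\Psi(x),\Psi(x')\rangle$. By Step 2 and the weak convergence, it converges locally uniformly to the Airy kernel. By (18),
$$\mathsf E_s^{k',d}=\det\big(\delta_{xx'}-\ell^{-1}\langle\Psi(x),\Psi(x')\rangle\big)_{x,x'>s}.\tag{21}$$
Hadamard's inequality and (19) allow dominated convergence in the Fredholm series. Thus $\mathsf E_s^{k',d}\to F_{\rm TW}(\xi)$.

For general $d=2i+d_0$ with $d_0\in\{0,1\}$, we have
$$\mathsf E_s^{k+i,d_0}\le\mathsf E_s^{k,d}\le\mathsf E_s^{k,0}.$$
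The first inequality follows from (21), because the range of $\Omega$ for $(k,d)$ lies in that for $(k+i,d_0)$. The second holds because each Christoffel step multiplies $\mathsf E_s$ by $\varepsilon_s/\varepsilon_N$, which is at most $1$ by (16). Hence $\mathsf E_s^{k,d}\to F_{\rm TW}(\xi)$ whenever $d=o(N^{1/3})$.

### Step 4. Proof of (a)

Put $\Xi_s=(I-\Theta_s)^{-1}$. The eigenvalues of $I-\Theta_s$ lie in $(0,1]$, so $\|\Xi_s\|\le1/\mathsf E_s$. By Step 3 this is bounded on windows. The rank-one identities
$$D\Xi_s=-\Xi_{s+1}\Psi(s+1)\Psi(s+1)^\top\Xi_s,\qquad D\mathsf E_s=\mathsf E_s\,\langle\Psi(s+1),\Xi_s\Psi(s+1)\rangle$$
show by induction that $\Xi_s$ and $\mathsf E_s$ are tame. Therefore $D^j\mathsf E_s\to F^{(j)}_{\rm TW}(\xi)$ for every $j$. In particular,
$$\ell^2(1-Q_s)=\frac{D\mathsf E_s\,D\mathsf E_{s-1}-\mathsf E_sD^2\mathsf E_{s-1}}{\mathsf E_s^2}\to-(\log F_{\rm TW})''(\xi)=q(\xi)^2.$$

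By (18), the family
$$v_s:=\frac{\ell\sqrt{m(s)m(s+1)}\,\omega_s}{2t_s}=\langle\Psi(s),\Xi_s\Psi(s+1)\rangle$$
is tame, and it equals $D\mathsf E_s/\mathsf E_s+O(1/\ell)$. Thus
$$v_s\to\int_\xi^\infty q^2,\qquad Dv_s\to-q(\xi)^2.\tag{22}$$
Equation (14) now gives the limit for $\Lambda_s$.

### Step 5. Proof of (b)

We evaluate (16) with $\zeta=0$. By (a), $\eta_s\to1$.

*The factor $\beta_s$ for $d=0$.* Here $\phi=t(t-\frac12)(N+\frac12-t)$, so $g=1$ and $\Gamma=-1$. The function $F_s/t$ is affine in $t^2$, and (13) gives its values at $t_{s-1}$ and $t_s$. Comparing its slope with (17) yields
$$-\frac{2\beta_s}{\eta_s}=\frac{\sigma_s}{t_s}-\frac{\sigma_{s-1}}{t_{s-1}},\qquad\text{where}\quad \frac{\sigma_s}{t_s}=\frac{t_sJ_sv_s}{\ell}.$$
The family $t_sJ_s/(x_*A)$ is tame and tends to $1$. By (22),
$$\frac{\ell^2\beta_s}{x_*A}\to\frac{q(\xi)^2}2.\tag{23}$$

*Ratio asymptotics.* Put $\mu=x_*^2/4=k(N-k)$, so that $y_s\sim4\mu$. For the weight $x^{2d}w$ truncated at $s$, write
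$$yP_n=P_{n+1}+\mathsf b_nP_n+\mathsf a_nP_{n-1},\qquad \gamma_n=-P_{n+1}(0)/P_n(0)>0.$$
We use only indices $n=k+i$ with $i\in\mathbb Z$ fixed. These are admissible because $x_*>2k$.

We have $\mathsf a_n=h_n/h_{n-1}$, and the recurrence at $y=0$ gives $\mathsf b_n=\gamma_n+\mathsf a_n/\gamma_{n-1}$. Christoffel's formula gives
$$y\widehat P_n=P_{n+1}+\gamma_nP_n,\qquad \widehat h_n=\gamma_nh_n,\qquad \widehat{\mathsf b}_n=\mathsf b_{n+1}+\gamma_n-\gamma_{n+1}.\tag{24}$$
Consider the statement
$$(*_d)\qquad \mathsf a_{k+i}\sim\mu^2\quad\text{and}\quad\mathsf b_{k+i}\sim2\mu\quad\text{for every fixed }i\in\mathbb Z.$$

We first prove $(*_0)$. Each norm is a ratio of two consecutive moment determinants. By Step 3, the norms $h_n$ and $\widehat h_n$ for $d=0$ are therefore asymptotic to their untruncated values. These values are the squared norms of the monic Krawtchouk polynomials of degrees $2n$ and $2n+1$. The ratio of the Krawtchouk squared norms in degrees $j$ and $j-1$ is $j(2N+1-j)/4$, which is asymptotic to $\mu$ for $j=2k+O(1)$. Hence $\gamma_n\sim\mu$ and $\mathsf a_n\sim\mu^2$, and $(*_0)$ follows.

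Now assume $(*_d)$. For $y=0$ or $y=y_s$ put
$$z_i=\mu^{-1}\,|P_{k+i+1}(y)/P_{k+i}(y)|.$$
All zeros lie in $(0,y_s)$, so the three-term recurrence gives
$$z_i+\frac{1+o(1)}{z_{i-1}}=2+o(1).$$
Thus each $z_i$ is bounded above and away from zero.

Any subsequential limit has the form $z_i=f_{i+1}/f_i$, where $f$ is positive on all of $\mathbb Z$ and $f_{i+1}+f_{i-1}=2f_i$. A positive affine function on $\mathbb Z$ is constant, so $z_i\to1$. That is,
$$P_{n+1}(y_s)/P_n(y_s)\sim\mu,\qquad \gamma_n\sim\mu.\tag{25}$$

By (24), this implies $(*_{d+1})$ and $\widehat P_n(y_s)/P_n(y_s)\to\frac12$. Since $\widehat m(s)/m(s)\sim4\mu$ and $\widehat h_{k-1}/h_{k-1}\sim\mu$, we get $\widehat\beta_s/\beta_s\to1$. By induction, (23) and (25) hold for every fixed $d$.

By (25), the bracket in (16) tends to $2$. Therefore
$$\ell^2\Big(1-\frac{\varepsilon_{s-1}}{\varepsilon_s}\Big)=\frac{2\ell^2\beta_s}{x_*^2}\,(1+o(1))=\frac A{x_*}\,q(\xi)^2+o(1).$$
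Finally, $A/x_*\to(1-2\kappa)/(2\sqrt{\kappa(1-\kappa)})$. ∎
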